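\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ol}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^1}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the splitting of the normal sequences\\ of twistor lines}
\author{Claude}
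\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We give a necessary and sufficient condition for a complex manifold, endowed with a conjugation and a locally complete family of Riemann spheres, to be the twistor space of a co-CR quaternionic manifold. The normal bundles are allowed to jump.

The obvious candidate for such a condition is that each sphere have positive normal bundle and split normal sequence. We prove that this is the right condition up to dimension three, and that it is insufficient in every higher dimension. In the complex analytic category, we find all the normal bundles for which it is sufficient.}
\end{quote}

\section*{Introduction}

The \emph{co-CR quaternionic manifolds} of Marchiafava and Pantilie \cite{MP} include the quaternionic manifolds and the three-dimensional Einstein--Weyl spaces. The twistor space $Z$ of such a manifold carries a conjugation and a locally complete family of Riemann spheres $t$, with the following property:

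\quad(a) the normal bundle $Nt$ is positive, and the \emph{normal sequence}
$$0\longrightarrow Tt\longrightarrow TZ|_t\longrightarrow Nt\longrightarrow0$$
splits, for each $t$.

Pantilie \cite[Theorem 3.1]{P1} proved a local converse, under an additional hypothesis:

\quad(b) $\dim H^1(t,Tt\otimes N^*t)$ does not depend on $t$.

Later, he described all the embeddings of the sphere with nonnegative normal bundle in terms of `$\rho$-connections' \cite{P2}, and he characterised the integrability of a given connection by its curvature and torsion \cite{P3}. These results do not say when, in the absence of (b), a classical connection exists.

In this paper we answer this question. We first show (Theorem \ref{thm:charact}) that $Z$ is the twistor space of a co-CR quaternionic manifold if and only if the normal bundles are positive and the normal sequence splits \emph{to all orders} at each real sphere. The statement is global, and its proof is short. It implies the theorem of \cite{P1}, and it covers twistor spaces for which (b) fails.

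The harder question is whether (a) alone is enough, that is, whether splittings which exist for each sphere can be chosen holomorphically. Without the conjugation we solve it completely (Theorem \ref{thm:class}). The answer is affirmative for all embeddings with a given normal bundle $N$ exactly in the following cases:

\quad(1) the Chern numbers of $N$ are all at most $3$;

\quad(2) the Chern numbers of $N$ are all at least $3$;

\quad(3) $N=\ol(2)\oplus N'$, where the Chern numbers of $N'$ are all at least $5$.

\noindent
In cases (1) and (2), condition (b) is automatic; case (3) is new. For any other $N$, not even splitting to a prescribed finite order, at every sphere, is enough.

With a conjugation, we prove that (a) characterises the twistor spaces if $\dim Z\leq3$ (Theorem \ref{thm:three}), although this is false for $N=\ol(2)\oplus\ol(4)$ if the conjugation is dropped. We also construct counterexamples with a conjugation (Theorem \ref{thm:real}). They show that the bound on the dimension, and the two ranges (1) and (2), are optimal (Corollary \ref{cor:sharp}). In this setting, we leave some individual normal bundles undecided; they are listed in Remark \ref{rem:open}.

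Some of the tools are borrowed. The reduction to the existence of a connection on the family of spheres comes from \cite{P1}. Differentiating along the fibres of the evaluation map and comparing Chern numbers is the method of the Grauert--M\"ulich theorem (see \cite{OSS}, and \cite[\S2]{P4} for the present setting). We also use the lemma of Brelot and Choquet \cite{BC} on the divisors of harmonic polynomials, which was applied to quotients of harmonic functions in \cite{LM}. Jumps of the normal bundles of twistor lines have been studied, for other purposes, in \cite{DGT} and \cite{BP}.

\section{Co-CR quaternionic manifolds and families of spheres}

Our terminology follows \cite{MOP}, \cite{MP} and \cite{P1}. The \emph{Chern numbers} of a holomorphic vector bundle over the sphere are the degrees of the terms of its Birkhoff--Grothendieck decomposition. The bundle is \emph{positive} if they are all at least $1$.

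An \emph{almost co-CR quaternionic structure} on a smooth manifold $M$ consists of a quaternionic vector bundle $E$ and a surjective morphism $\rho:E\to TM$ such that $\ker\rho\cap J(\ker\rho)=0$, for each admissible linear complex structure $J$. These $J$ form a sphere bundle $Q_M$ over $M$. A compatible connection $\nabla$ on $E$ determines a complex distribution $\Cal^\nabla$ on $Q_M$. It is spanned, at $J$, by the vertical vectors of type $(0,1)$ and the horizontal lift of $\rho(\ker(J+{\rm i}))$, and it satisfies $\Cal^\nabla+\overline{\Cal^\nabla}=T^{\C}Q_M$. If $\Cal^\nabla$ is integrable then $M$ is \emph{co-CR quaternionic}.

A complex manifold $Z$ is the \emph{twistor space} of $M$ if there is a surjective submersion $\psi:Q_M\to Z$, injective on each fibre, such that $\Cal^\nabla=(d\psi)^{-1}(T^{0,1}Z)$. The images of the fibres are the \emph{twistor lines}. By \cite[\S3]{MP}, they have positive normal bundles and they belong to a locally complete family parametrised by a complexification of $M$.

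From now on, objects are holomorphic unless stated otherwise. Let $t_0\subseteq Z$ be an embedded sphere with positive normal bundle $N$. By Kodaira's theorem \cite{Kod}, the nearby spheres are the \emph{members} of a family given by maps $\pi:Q\to P$ and $\psi:Q\to Z$. We use the same letter $t$ for a point of $P$, the fibre over it, and its image in $Z$; we have $T_tP=H^0(t,Nt)$. After shrinking $P$, all the $Nt$ are positive, $\psi$ is a submersion, and $Q=P\times\CP$. Let $\z$ be the affine coordinate of $\CP$. We identify the sections of $\ol(k)$ with the polynomials in $\z$ of degree at most $k$, and we identify $Tt$ with $\ol(2)$ by means of $\p_\z$.

Let $\B=\ker d\psi$. The exact sequence
\begin{equation}\label{e:B}
0\longrightarrow\B|_t\longrightarrow T_tP\otimes\ol\longrightarrow Nt\longrightarrow0
\end{equation}
shows that $\B|_t$ has no cohomology, so it is a sum of copies of $\ol(-1)$. Hence $F=\pi_*\B(1)$ is a vector bundle, and $\B$ is spanned by the vector fields
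$$L_b=X_b+\z Y_b+p_b\,\p_\z\qquad(b\text{ a section of }F),$$
where $X_b,Y_b$ are vector fields on $P$ and $p_b$ is a polynomial in $\z$ of degree at most $3$. The map $b\mapsto Y_b$ identifies $F_t$ with the space of sections of $Nt$ which vanish at $\infty$, and $X_b=-\z Y_b$ as sections of $Nt$. By positivity, the $X_b$ and $Y_b$ span $T_tP$.

Let $\V=\psi^*(T^*Z)$; this is the annihilator of $\B$ in $T^*Q$. A splitting of the normal sequence of $t$ is given by a \emph{retraction}, that is, by $\theta\in H^0(t,\V(2))$ with $\theta(\p_\z)=1$. Thus $\theta=d\z-A$, where $A\in T_t^*P\otimes H^0(\ol(2))$ satisfies
\begin{equation}\label{e:system}
A(X_b+\z Y_b)=p_b\qquad\text{for all }b\in F_t.
\end{equation}
This is a linear system $\Phi A=p$, where
$$\Phi:T^*P\otimes H^0(\ol(2))\longrightarrow F^*\otimes H^0(\ol(3))$$
is a morphism of vector bundles over $P$. By the dual of \eqref{e:B}, the kernel and the cokernel of $\Phi_t$ are $H^0(t,N^*t(2))$ and $H^1(t,N^*t(2))$.

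\begin{defn}
Let $\m_t$ be the maximal ideal of $\ol_{P,t}$. The normal sequence \emph{splits to order $k$ at $t$} if \eqref{e:system} has a solution modulo $\m_t^{k+1}$. Equivalently, the inclusion $\ker d\pi\to\psi^*(TZ)$ has a retraction over the $k$-th infinitesimal neighbourhood of $t$ in $Q$. The normal sequence \emph{splits holomorphically near $t$} if \eqref{e:system} has a holomorphic solution near $t$.
\end{defn}

\begin{lem}\label{lem:split}
Let $\T$ be a subbundle of $\psi^*(TZ)$ over the $k$-th infinitesimal neighbourhood of $t$ in $Q$. If $\T|_t\cap Tt=0$ and the Chern numbers of $Nt/\T$ are at most $3$, then the normal sequence splits to order $k$ at $t$.
\end{lem}
\begin{proof}
It is enough to split the quotient of the sequence by $\T$. The obstruction lies in the first cohomology group of a bundle whose restriction to $t$ is $(Nt/\T)^*(2)$. This group vanishes over $t$, hence also over its infinitesimal neighbourhoods.
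\end{proof}

Finally, let $\tau$ be a conjugation of $Z$, without fixed points, which preserves $t_0$. Then $P$ is a complexification of the manifold $M$ of invariant members, which we call \emph{real}. Locally, we may trivialise $Q$ so that $\tau$ acts on $\CP$ as the antipodal map. For $t\in M$, it induces quaternionic structures on $F_t$ and $H^0(\ol(1))$. The odd Chern numbers of $Nt$ occur with even multiplicities \cite{Qui}.

As shown in the proof of \cite[Theorem 3.1]{P1}, using only positivity, $M$ has an almost co-CR quaternionic structure with $Q_M=Q|_M$. At the point $\z$ of a fibre, the space $\rho(\ker(J+{\rm i}))$ consists of the vectors $X_b+\z Y_b$.

\section{On the twistor space of a co-CR quaternionic manifold}

\begin{thm}\label{thm:charact}
Let $Z$ be a complex manifold endowed with a conjugation $\tau$, without fixed points, and a $\tau$-invariant locally complete family of Riemann spheres. Suppose that the set $M$ of real members is nonempty. The following assertions are equivalent.

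{\rm (i)} There is a co-CR quaternionic structure on $M$, with sphere bundle $Q|_M$, whose twistor space is an open subset of $Z$, the projection being $\psi$.

{\rm (ii)} For each $t\in M$, the bundle $Nt$ is positive and the normal sequence splits to all orders at $t$.

{\rm (iii)} For each $t\in M$, the bundle $Nt$ is positive and the normal sequence splits holomorphically near $t$.
\end{thm}
\begin{proof}
Each assertion implies positivity, so we may use the notation of Section~1. We have $T^{\C}M=TP|_M$ and, on $Q|_M$,
$$(d\psi)^{-1}(T^{0,1}Z)=\B\oplus\C\,\p_{\bar\z}\;.$$
An ${\rm SO}(3)$-connection on $Q|_M$ is given, locally, by a smooth one-form $A$ on $M$ with values in the real form $\mathfrak{so}(3)$ of $H^0(\ol(2))$. It lifts $X\in T^{\C}M$ to $X+A(X)\p_\z$, modulo $\p_{\bar\z}$. Every such connection is induced by a compatible connection $\nabla$ on $E$. Therefore $\Cal^\nabla=(d\psi)^{-1}(T^{0,1}Z)$ if and only if $A$ solves \eqref{e:system} on $M$.

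If (i) holds, the Taylor series of $A$ at $t\in M$ is a formal solution of \eqref{e:system}, because $P$ is a complexification of $M$. This gives (ii).

If (ii) holds, the class of $p$ in the finitely generated $\ol_{P,t}$-module $({\rm coker}\,\Phi)_t$ lies in $\m_t^k({\rm coker}\,\Phi)_t$ for all $k$. By Krull's intersection theorem this class is zero, which gives (iii).

Assume (iii). Equation \eqref{e:system} says that $\B$ is horizontal, and this condition on a connection is affine and $\tau$-invariant. Averaging under $\tau$ gives local ${\rm SO}(3)$-connections which satisfy it, and a partition of unity on $M$ gives a global one. The resulting $\Cal^\nabla$ is integrable, being the preimage of $T^{0,1}Z$. As $\Cal^\nabla+\overline{\Cal^\nabla}=T^{\C}(Q|_M)$, the restriction of $\psi$ to $Q|_M$ is a submersion. This proves (i).
\end{proof}

\begin{rem}\label{rem:constant}
Condition (b) of the Introduction means that $\Phi$ has constant rank. In that case, if \eqref{e:system} is solvable at each point then it has local holomorphic solutions. So Theorem \ref{thm:charact} contains \cite[Theorem 3.1]{P1}.
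\end{rem}

Condition (b) is not necessary, as the following affine bundle shows (compare \cite{DGT}).

\begin{exm}
Glue two copies of $\C^3$ by
$$(\tilde\z,\tilde u,\tilde v)=\bigl(\z^{-1},\,\z^{-4}u,\,\z^{-2}(v+\z^{-3}u^2)\bigr).$$
The map sending $(\z,u,v)$ to the point $(-\bar\z,\bar u,\bar v)$ of the second chart extends to a conjugation without fixed points. The members are the sections of the projection onto $\CP$, whose differential splits the normal sequences holomorphically. The normal bundle of a section is the extension of $\ol(4)$ by $\ol(2)$ with class $2\z^{-3}u(\z)\in H^1(\ol(-2))$. It is $\ol(2)\oplus\ol(4)$ if the coefficient of $\z^2$ in $u(\z)$ vanishes, and $2\ol(3)$ otherwise. So (b) fails.
\end{exm}

\section{On pointwise and holomorphic splittings}

In this section there is no conjugation.

\begin{thm}\label{thm:class}
Let $N$ be a positive vector bundle over the Riemann sphere. The following assertions are equivalent.

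{\rm (i)} For any embedding $t_0\subseteq Z$ with normal bundle $N$, if the normal sequences of all the members near $t_0$ split, then they split holomorphically near $t_0$.

{\rm (ii)} The Chern numbers of $N$ are all at most $3$, or they are all at least $3$, or $N=\ol(2)\oplus N'$ and the Chern numbers of $N'$ are all at least $5$.

Moreover, if {\rm (ii)} fails then, for any $k$, there is an embedding $t_0\subseteq Z$ with normal bundle $N$ such that the normal sequence splits to order $k$ at every member near $t_0$, but does not split holomorphically near $t_0$.
\end{thm}

We begin with a construction which is used again in Section 4. Suppose that $N$ has one term $\ol(2)$, and that its other Chern numbers are at least $3$. Then $\ker\Phi_{t_0}$ is one-dimensional. Near $t_0$, choose a subbundle $C$ of the source of $\Phi$ which is complementary to this kernel at $t_0$, and a complement $\Rc$ of $\Phi(C)$ in the target. Start from $d\z$ and from an extension of a generator of $\ker\Phi_{t_0}$, and add sections of $C$. We obtain sections $\theta,\nu$ of $T^*Q(2)$ such that $\theta(\p_\z)=1$, $\nu(\p_\z)=0$, and such that $e=\theta|_\B$ and $f=\nu|_\B$ are sections of $\Rc$. Then
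\begin{equation}\label{e:ef}
\begin{split}
H^0(t,\V(2))&=\{\alpha\theta+\beta\nu\,|\,\alpha e(t)+\beta f(t)=0\},\\
H^1(t,\V(2))&=\Rc_t/\langle e(t),f(t)\rangle,
\end{split}
\end{equation}
and the same holds with coefficients in $\ol_P$ or in any quotient of it.

Suppose that all the normal sequences split, but not holomorphically near $t_0$. Then $e(t)\in\C f(t)$ for all $t$, and $e=\lambda f$ for a meromorphic function $\lambda$ which is not holomorphic at $t_0$. Let $D=\{g=0\}$ be a reduced component, through $t_0$, of its polar divisor. Let $t_1\in D$ be a general point close to $t_0$.

Near $t_1$, the function $h=-1/\lambda$ is holomorphic and vanishes on $D$. Hence $f=-he$ vanishes on $D$ and, as the sequences split, so does $e$. Thus
\begin{equation}\label{e:j}
e=g^j\epsilon,\qquad j\geq1,\qquad\epsilon(t_1)\neq0.
\end{equation}
Also, $\omega=\nu+h\theta$ is a section of $\V(2)$, with $\omega(\p_\z)=h$.

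The Lie derivative along a section of $\B$ preserves $\V$, and on $\V$ it is linear over the functions in that section. Let $p_{b,3}$ be the coefficient of $\z^3$ in $p_b$. Passing to the coordinate $1/\z$, we see that $\D_b=\Lie_{L_b}-k\,p_{b,3}\z^2$ maps the sheaf $\V(k)$ to $\V(k+1)$. Put
$$\gamma_b=L_b(g)=X_b(g)+\z Y_b(g),\qquad\nu_b=\nu(Y_b),\qquad h_1=h/g.$$
Since $[\p_\z,L_b]=Y_b+p_b'\p_\z$, over $D$ we have
\begin{equation}\label{e:s}
(\D_b\omega)(\p_\z)=h_1\gamma_b+\nu_b\;.
\end{equation}
For $t\in D$, the Chern numbers of $Nt$ are at least $2$, so the nonzero morphism $\nu:Nt\to\ol(2)$ is a projection onto a direct summand. Consequently, \emph{$\nu_b$ runs over all the polynomials of degree at most one}, as $b$ runs over $F_t$.

\begin{proof}[Proof of {\rm (ii)}$\Rightarrow${\rm (i)} in Theorem \ref{thm:class}]
In the first two cases $\Phi$ is surjective or injective near $t_0$, and Remark \ref{rem:constant} applies. In the third case, suppose that (i) fails and use the notation above.

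For $t\in D$, semicontinuity gives $\dim H^0(t,N^*t(4))\leq3$. Hence $Nt=\ol(2)\oplus N'_t$, where the Chern numbers of $N'_t$ are at least $5$. As the normal sequence splits,
\begin{equation}\label{e:V2}
\V(2)|_t=2\ol\oplus(N'_t)^*(2).
\end{equation}
In particular, $\theta,\z\theta,\omega,\z\omega$ form a basis of $H^0(t,\V(3))$.

We use \v Cech cochains, with coboundary $\delta$, for the two standard charts of $\CP$ over a polydisc centred at $t_1$. On each chart, lift $\epsilon$ to a section of $T^*Q(2)$ and subtract $g^j$ times this lift from $\theta$. We get a $0$-cochain $\hat\theta$ of $\V(2)$, equal to $\theta$ over $D$, with $\delta\hat\theta=g^j\hat\epsilon$. By \eqref{e:ef} and \eqref{e:j}, the class $[\hat\epsilon]\in H^1(t_1,\V(2))$ is nonzero.

We claim that, if $0\leq i\leq j$ and $\alpha$ is a $0$-cochain of $\V(3)$ with $\delta\alpha$ divisible by $g^i$, then
\begin{equation}\label{e:claim}
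\alpha=\ell\hat\theta+\ell'\omega+g^i\beta,
\end{equation}
where $\ell,\ell'$ are sections of $\ol(1)$ and $\beta$ is a $0$-cochain. This is trivial for $i=0$. Suppose that \eqref{e:claim} holds with $i-1$ in place of $i$. Applying $\delta$ shows that $g$ divides $\delta\beta$. So, over $D$, the cochain $\beta$ is a section of $\V(3)$. Expanding it in the basis above, and extending the coefficients from $D$, we obtain the claim.

First take $\alpha=\D_b\hat\theta$. Then $\delta\alpha=jg^{j-1}\gamma_b\hat\epsilon+g^j\D_b\hat\epsilon$. The claim, with $i=j-1$, gives $j\gamma_b\hat\epsilon=\delta\beta$ over $D$. Hence $\gamma_b[\hat\epsilon]=0$ in $H^1(t_1,\V(3))$.

Next take $\alpha=\D_b\omega$, so that $\delta\alpha=0$. The claim, with $i=j$, gives $\ell\hat\epsilon+\delta\beta=0$. By \eqref{e:s}, we have $\ell=h_1\gamma_b+\nu_b$ over $D$. Hence $(h_1\gamma_b+\nu_b)[\hat\epsilon]=0$.

It follows that $\nu_b[\hat\epsilon]=0$ for all $b$, so $[\hat\epsilon]$ is killed by both $1$ and $\z$. For $n\geq3$, no nonzero element of $H^1(\ol(-n))$ has this property. Indeed, by Serre duality, this is the surjectivity of $H^0(\ol(1))\otimes H^0(\ol(n-3))\to H^0(\ol(n-2))$. By \eqref{e:V2} we get $[\hat\epsilon]=0$, a contradiction.
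\end{proof}

The converse rests on two examples. In both, $Z$ is a sufficiently small neighbourhood of $t_0$, and only the members close to $t_0$ are considered.

\begin{exm}\label{exm:basic}
We treat $N=\ol(c)\oplus\ol(a)$ in two cases. Let $(x,u,v)$ be coordinates near the disc $\{|x|\leq2,\ u=v=0\}$.

\quad(I) $c=1$ and $a\geq4$; here we put $y=u$.

\quad(II) $c=2$ and $a=4$; here we put $y=v$.

\noindent
For $m\geq3$, let
$$\xi=x^2\p_u+mxy^{m-1}\p_x+(1+x)y^m\p_v\;,\qquad\sigma=x^{-2}\xi\;.$$
Near the annulus $\{1/2\leq|x|\leq2,\ u=v=0\}$, let $\z,w$ be the first integrals of $\sigma$ which equal $x,v$ on $\{u=0\}$. Along the annulus we have $\sigma=\p_u$, so the coordinates $(\z,u,w)$ agree with $(x,u,v)$ to first order there. Glue in a second chart by
$$(\tilde\z,\tilde u,\tilde v)=(\z^{-1},\,\z^{-a}u,\,\z^{-c}w).$$
We obtain a threefold $Z$ containing a sphere $t_0$ with normal bundle $N$. In the second chart, $\sigma=\tilde\z^a\p_{\tilde u}$.

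In the first chart, a member $t$ is the graph of functions $u(x),v(x)$ which are small together with their derivatives. We trivialise $Tt$ there by $\dot t=\p_x+u'\p_u+v'\p_v$. As $T_{t_0}P=H^0(N)$, the function $g=y(0)$ is part of a coordinate system on $P$.

Let $\theta:TZ|_t\to Tt$ be any morphism. Then $\theta(\sigma)$ is a meromorphic vector field on $t$. It vanishes to order at least $a\geq4$ at $\tilde\z=0$, and its only possible pole is at $x=0$, of order at most $2$. Since $Tt$ has degree $2$,
\begin{equation}\label{e:xi}
\theta(\xi)=K\varepsilon_t(x)\qquad(K\in\C).
\end{equation}
Here $x^{-2}\varepsilon_t\,\dot t$ is the vector field on $t$ with a fourfold zero at $\tilde\z=0$ and a double pole at $x=0$, normalised by $\varepsilon_t(0)=1$. It depends holomorphically on $t$, and $\varepsilon_{t_0}=1$.

\emph{There is no holomorphic splitting.} Let $\theta=\theta_x\,dx+\theta_u\,du+\theta_v\,dv$ be a holomorphic family of retractions. The constant terms in \eqref{e:xi} give $K=g^m\theta_v(0)$. The coefficients of $x$ then give
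$$mg^{m-1}\bigl(\theta_x(0)+y'(0)\theta_v(0)\bigr)=O(g^m).$$
Dividing by $g^{m-1}$ and letting $t\to t_0$, we get $\theta_x(0)=0$ on $t_0$. But $\theta_x=1$ on $t_0$, a contradiction. Note that this argument applies to any holomorphic family of pairs $(t,\theta)$, through $t_0$, on which $g$ is not identically zero.

\emph{The sequence splits to order $m-2$ at the members with $g=0$.} The polar part of $\sigma$ along the members is divisible by $g^{m-1}$. So, modulo $g^{m-1}$, the fields $\sigma$ and $\p_{\tilde u}$ span a line subbundle $\T$ of degree $a$. If $g(t)=0$ then $\sigma|_t$ is close to $\p_u$. Hence $\T$ is nowhere tangent to $t$, and $Nt/\T=\ol(c)$. Now apply Lemma \ref{lem:split}.

\emph{The sequence splits to all orders at the members with $g\neq0$.} In case (I), suppose that $\xi=s\,\dot t$ at some point of $t$, for some $s\in\C$. Then
$$s=mxu^{m-1},\qquad x^2=su',\qquad(1+x)u^m=sv'.$$
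As $g\neq0$, we have $x\neq0$, and then $u\neq0$. It follows that $x=mu^{m-1}u'$ and $1+x=m^2u^{m-2}u'v'$. This is impossible, as both right hand sides are small. So $\xi$ and $\p_{\tilde u}$ span a line subbundle $\T$ of degree $a-2$, nowhere tangent to $t$, and $Nt/\T=\ol(3)$. Lemma \ref{lem:split} applies again.

In case (II), we show that $H^0(t,N^*t(2))=0$. As the Euler characteristic is zero, $\Phi_t$ is then an isomorphism. Suppose, on the contrary, that there are members tending to $t_0$, with $g\neq0$, which carry nonzero sections
$$\nu=\phi\,(dv-v'dx)+\chi\,(du-u'dx)$$
of $N^*t(2)$. After normalising and passing to a subsequence, these converge to a nonzero section over $t_0$. For the limit, $\phi$ is a nonzero constant and $\chi=0$. Equation \eqref{e:xi} reads
$$\phi\,\bigl((1+x)v^m-mxv^{m-1}v'\bigr)+\chi\,\bigl(x^2-mxv^{m-1}u'\bigr)=K\varepsilon_t\;.$$
The first bracket equals $g^m(1+x)$ modulo $x^2$, and its coefficient of $x^2$ is $O(g)$ because $m\geq3$. The coefficients of $1$, $x^2$ and $x$ give, in turn, $K=g^m\phi(0)$, $\chi(0)=O(g)$, and
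$$\phi(0)+\phi'(0)-\phi(0)\varepsilon_t'(0)=m\,u'(0)\,\chi(0)/g\;.$$
In the limit we get $\phi=0$, a contradiction.
\end{exm}

\begin{exm}\label{exm:modif}
We treat $N=\ol(2)\oplus\ol(4-n)\oplus\ol(a)$, where $n\in\{1,2\}$ and $a\geq5$. Let $Z$ be as in case (II) of Example \ref{exm:basic}. Take a chart $(x,r,v,z)$, mapped to the first chart of $Z$ by
$$u=x^nr+z^2.$$
Glue it to the product of the second chart of $Z$ with a disc, with coordinate $\tilde z$, by using the gluing of $Z$ and $\tilde z=\z^{-a}z$. We get a manifold $\widehat Z$, a sphere in it with normal bundle $N$, and a map $\Psi:\widehat Z\to Z$ which sends members isomorphically onto members. Retractions pull back by $\Psi$. So the normal sequence of $\widehat Z$ splits to order $m-2$ at every member.

Suppose that $\hat\theta$ is a holomorphic family of retractions on $\widehat Z$. Away from $x=0$, the map $\Psi$ is a submersion. Its fibres are tangent to the meromorphic vector field $\eta=\p_z-2zx^{-n}\p_r$, which equals $\tilde\z^a\p_{\tilde z}$ in the second chart. As $a-n>2$, we have $\hat\theta(\eta)=0$; that is, $x^n\hat\theta_z=2z\hat\theta_r$. So $x^n$ divides $\hat\theta_r$ along the members with $z(0)\neq0$ and, by continuity, along all of them. Therefore $\hat\theta=\Psi^*\theta$, where $\theta$ is given in the first chart by
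$$\theta_u=x^{-n}\hat\theta_r\;,\qquad\theta_x=\hat\theta_x-nx^{n-1}r\,\theta_u\;,\qquad\theta_v=\hat\theta_v\;.$$
This is a holomorphic family of retractions along members of $Z$, on which $g=v(0)$ is not identically zero. Example \ref{exm:basic} shows that no such family exists.
\end{exm}

\begin{rem}\label{rem:sum}
Any positive summand $N''$ may be added to these examples. Indeed, replace $Z$ by the total space of the vector bundle over it whose transition function is that of $N''$, written in the variable $\z$. Retractions pull back by the projection, and they restrict to the zero section. So both the splitting to a given order and the absence of a holomorphic splitting persist.
\end{rem}

\begin{proof}[End of the proof of Theorem \ref{thm:class}]
Suppose that (ii) fails, so that $N$ has a Chern number $a\geq4$ and a Chern number at most $2$. If $\ol(1)$ occurs, then $\ol(1)\oplus\ol(a)$ is a summand of $N$. Otherwise $N=\ol(2)\oplus N'$, and $N'$ has a Chern number in $\{2,3,4\}$. So either $\ol(2)\oplus\ol(4)$ or one of the bundles of Example \ref{exm:modif} is a summand of $N$. In all cases, apply the examples, with $m\geq k+3$, and Remark \ref{rem:sum}.
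\end{proof}

\section{On the role of the conjugation}

The conjugation rules out case (II) of Example \ref{exm:basic}, and this leads to the following result.

\begin{thm}\label{thm:three}
Let $Z$ be a complex manifold endowed with a conjugation $\tau$, without fixed points, which preserves an embedded sphere $t_0$ with positive normal bundle $N$. Suppose that $\dim Z\leq3$, or that $N$ satisfies {\rm (ii)} of Theorem \ref{thm:class}.

Then a neighbourhood of $t_0$ is the twistor space of a co-CR quaternionic structure on a neighbourhood of $t_0$ in $M$ if and only if the normal sequences of all the members near $t_0$ split.
\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{thm:charact}. If $N$ has rank two, its Chern numbers are equal or both even. So, by Theorems \ref{thm:charact} and \ref{thm:class}, it remains to prove sufficiency for $N=\ol(2)\oplus\ol(4)$.

Suppose that the sequences split, but not holomorphically, and use the notation introduced after Theorem \ref{thm:class}. Take $g$ to be an irreducible germ at $t_0$. Now $\Rc$ has rank one, so $e$ and $f$ are functions. The ideal $I=(e,f)\subseteq\ol_{P,t_0}$ is the annihilator of $R^1\pi_*\V(2)$. Hence it is $\tau$-invariant, and $0\neq I\subseteq(g)$.

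\emph{Step 1. We may assume that $g$ and $t_1$ are real, and that $j=1$.}

We have $TZ|_{t_0}=2\ol(2)\oplus\ol(4)$. Try to extend the summand $\ol(4)$, as a line subbundle of $TZ$, to the infinitesimal neighbourhoods of $t_0$ in $Z$. Given an extension to order $i-1$, the obstruction at order $i$ is a pair of elements of $H^1(S^iN^*(-2))=H^0(S^iN)^*$. Since $S^iH^0(N)\to H^0(S^iN)$ is surjective, this space embeds in the space of homogeneous polynomials of degree $i$ on $T_{t_0}P$.

The two polynomials so obtained form the obstruction for the same problem, pulled back to $Q$. There, extensions are unique, because $H^0(\ol(-2))=0$. By \eqref{e:ef} and Serre duality, the cohomology of $\psi^*(TZ)(-4)$ along the fibres is computed by $(e,f):\ol_P\to2\ol_P$. So the extension to order $i-1$ gives $I\subseteq\m_{t_0}^i$, and the two polynomials span the same space as the terms of degree $i$ of $e$ and $f$. As $I\neq0$, the process stops. Hence some nonzero element of $I$ has its leading term $q$ in $H^0(S^iN)^*$.

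The space $H^0(S^iN)^*$ is spanned by the $i$-th powers of the linear forms $X\mapsto n(X(\z))$, where $\z\in\CP$ and $n\in N_\z^*$. Endow $T_{t_0}M$ with an ${\rm SU}(2)$-invariant Euclidean structure. Each of these forms is a sum of weight vectors, with nonzero weights of the same sign, for the circle fixing $\z$. So it is isotropic, and therefore $q$ is harmonic.

It follows that $I$ is not contained in $(G)$, for any nonzero germ $G$ which vanishes at $t_0$ and is nonnegative on $M$. This is the argument of \cite{BC}. Otherwise, we would have $q=G_0r$, where $G_0\geq0$ is the leading term of $G$ and $\deg r<\deg q$. Then, on the unit sphere, $0=\int q\bar r=\int G_0|r|^2$, which is absurd.

Let $g^\tau=\overline{g\circ\tau}$. Taking $G=gg^\tau$ shows that $g^\tau$ is a unit times $g$, so we may assume that $g$ is real on $M$. Taking $G=g^2$ shows that $j=1$. Taking $G=\pm g$ shows that $g$ changes sign in every neighbourhood of $t_0$ in $M$. So $D\cap M$ has codimension one in $M$, and the general point $t_1$ of $D$ may be chosen in $M$. Near $t_1$, the function $e$ is a unit times $g$, and $g^2$ divides $f$.

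\emph{Step 2. Let $F'\subseteq F|_D$ be the rank four subbundle defined by $\nu_b=0$. Then $\gamma_b=0$ for $b\in F'$.}

For $t\in D$ we have $\V|_t=2\ol(-2)\oplus\ol(-4)$. Let $\W$ be the subbundle of $\V$, over $D$, spanned by $\theta$ and $\nu$. All the sections of $\V(3)|_t$ take values in $\W$, and $(\V/\W)(4)$ is trivial on $t$. As $H^1(t,\V(3))=0$, the forms $\theta$ and $\z\theta$ extend from $D$ to sections $\eta_0$ and $\eta_1$ of $\V(3)$. Write
$$\eta_1-\z\eta_0=g\kappa,$$
where $\kappa$ is a section of $\V(4)$.

Then $\kappa$ generates $(\V/\W)(4)$. Indeed, otherwise we would have $\kappa=\alpha_1-\z\alpha_0$ on $t_1$, with $\alpha_0,\alpha_1$ sections of $\V(3)$. Replacing $\eta_i$ by $\eta_i-g\alpha_i$, we would get $\eta_1=\z\eta_0$ modulo $\m_{t_1}^2$. So $\eta_0$ would be a section of $\V(2)$ modulo $\m_{t_1}^2$, equal to $\theta$ on $t_1$. By \eqref{e:ef}, this gives $e\in(f)+\m_{t_1}^2=\m_{t_1}^2$, which is false.

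Let $\equiv$ denote equality over $D$, modulo $\W$. Each $\D_b\eta_i$ is congruent to a multiple of $\kappa$ by a function on $D$, and $\D_b\eta_1-\z\D_b\eta_0\equiv\gamma_b\kappa$. Hence
\begin{equation}\label{e:eta}
\D_b\eta_0\equiv-Y_b(g)\,\kappa\;,\qquad\D_b\eta_1\equiv X_b(g)\,\kappa\;.
\end{equation}
Write $\D_b\omega=s_b^0\eta_0+s_b^1\eta_1+\ell\omega$, with $s_b^0,s_b^1$ functions on $P$ and $\ell$ a section of $\ol(1)$. By \eqref{e:s}, over $D$ we have $s_b:=s_b^0+\z s_b^1=h_1\gamma_b+\nu_b$. Define $\langle\alpha^0+\z\alpha^1,\beta^0+\z\beta^1\rangle=\alpha^0\beta^1-\alpha^1\beta^0$. Then \eqref{e:eta} gives
$$\D_{b'}\D_b\omega\equiv\langle\gamma_{b'},s_b\rangle\,\kappa\;.$$
As $\B$ is integrable and $\D_b\omega\equiv0$ for all $b$, the left hand side is symmetric in $b$ and $b'$, modulo $\W$. For $b'\in F'$ this yields
$$\langle\gamma_{b'},\,2h_1\gamma_b+\nu_b\rangle=0\qquad\text{for all }b.$$

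At a real point of $D$, the map $\gamma:F_t\to H^0(\ol(1))$ is quaternionic linear and $F'_t$ is a quaternionic subspace. So $\gamma(F'_t)$ is zero or the whole of $H^0(\ol(1))$. In the second case, $2h_1\gamma_b+\nu_b=0$ for all $b$. Taking $b\in F'_t$ gives $h_1=0$, and then $\nu_b=0$ for all $b$, which is false. So $\gamma(F')=0$ at the real points of $D$, and hence on $D$.

Note also that $\gamma$ is nonzero, since $dg\neq0$. Therefore it is surjective at $t_1$, and so near $t_1$.

\emph{Step 3. The contradiction.}

We restrict everything to the eight-dimensional manifold $Q_D=\pi^{-1}(D)$. By Step 2, $\B_D=\B\cap TQ_D$ has rank five, and it contains the subbundle $\B'$ spanned by the $L_b$ with $b\in F'$. On the fibres, $\B_D/\B'=\ol(-2)$. The restriction of $\psi$ to $Q_D$ is a submersion, so $\V$ is the annihilator of $\B_D$ in $T^*Q_D$. Let $L$ be a local section of $\B_D$. We have the following facts.

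\quad($*$) $\Lie_L\nu$ is a section of $\W$, and it is a multiple of $\nu$ if $L$ is a section of $\B'$.

\quad($**$) $\Lie_L$ does not preserve $\W$ at any point where $L\notin\B'$ and $\z\neq\infty$.

\noindent
The first follows from the expansion of $\D_b\omega$. For the second, \eqref{e:eta} gives $\Lie_L\theta\equiv0$ if $L$ is a section of $\B'$. It also gives $\Lie_L\theta\equiv\kappa$ if $L=\z L_b-L_{b'}$, where $\gamma_b=1$ and $\gamma_{b'}=\z$.

Let $\Hc_t\subseteq H^0(t,Nt)$ be the five-dimensional space of sections of the summand $\ol(4)$. It is the common kernel of the three coefficients of $\nu$. It is spanned by the $X_b$ and $Y_b$ with $b\in F'$, so $\Hc\subseteq TD$. For fixed $\z$, the vectors $X_b+\z Y_b$, with $b\in F'$, form the hyperplane of $\Hc_t$ consisting of the sections which vanish at $\z$.

By ($*$), and because $\p_\z\nu$ vanishes on $\Hc$, we have $d\nu(X_b+\z Y_b,X)=0$ for $b\in F'$ and $X\in\Hc$. A two-form whose kernel contains a hyperplane is zero. So $d\nu|_\Hc=0$ for each $\z$, and $\Hc$ is integrable.

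Let $z,w$ be coordinates on the local leaf space of $\Hc$. Then $\nu$ is proportional to $dw-\mu\,dz$, for a map $\mu:Q_D\to\CP$. This map has degree two on the fibres near $t_1$. Indeed, $\nu(T_{t_1}D)$ is a $\tau$-invariant pencil of quadratic polynomials. It has no base point, since base points would come in antipodal pairs.

Where $\mu$ is finite, choose $L$ with $L(z)=1$. By ($*$), the form
\begin{equation}\label{e:mu}
\Lie_L(dw-\mu\,dz)=d\mu-L(\mu)\,dz
\end{equation}
is a section of $\W$. So $d\mu=(\p_\z\mu)\,\theta$ on $\Hc\oplus\C\p_\z$, and the same holds for $1/\mu$. Hence the two critical values of $\mu$ on a fibre are constant along the leaves of $\Hc$. They define two transversal direction fields on the leaf space, and we choose $z,w$ so that these values are $0$ and $\infty$. We then change the trivialisation of $Q_D$ so that $\mu=\z^2$. In the new trivialisation, $d\z$ vanishes on $\B'$; that is, $\B'\subseteq\Hc$.

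Now let $L$ be a section of $\B_D(2)$ which generates $(\B_D/\B')(2)$. It exists because $H^1(t,\B'(2))=0$. The functions $L(z)$ and $L(w)=\z^2L(z)$ are polynomials of degree at most two in $\z$, so we may normalise $L(z)=1$. Put
$$u=L(\z)=\sum_{i=0}^4u_i\z^i,\qquad U=L(u),$$
where the $u_i$ are functions on $D$. We work where $\z\neq0,\infty$.

By \eqref{e:mu}, $\W$ is spanned by $\nu$ and $d\z-u\,dz$; thus it is the annihilator of $\Hc\oplus\C L$. Applying $\Lie_L$ twice to $d\z-u\,dz$, we see that $du-U\,dz$ and $dU-L(U)\,dz$ are sections of $\V$. So $u$ and $U$ are constant along $\B'$. By ($**$), the form $du-U\,dz$ is not in $\W$, so $du|_\Hc\neq0$. Hence the kernel of $du|_\Hc$ is $\B'$, for each $\z$.

These hyperplanes of $\Hc_t$ have trivial intersection. Therefore $u_0,\ldots,u_4$ are coordinates on the leaves of $\Hc$, and $\B'$ is spanned by the fields $\p_{u_{i+1}}-\z\p_{u_i}$. Consequently,
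$$\p_{u_4}^2U=\z^8\,\p_{u_0}^2U.$$
On the other hand, $U=\sum_i\z^iL(u_i)+u\,\p_\z u$, and each $L(u_i)$ has degree at most two in $\z$. So $U$ is a polynomial in $\z$ whose coefficient of $\z^7$ is $4u_4^2$. Comparing the coefficients of $\z^7$ in the last displayed equation gives $8=0$, a contradiction.
\end{proof}

In higher dimensions, the conjugation no longer prevents counterexamples.

\begin{thm}\label{thm:real}
Let $N$ be a positive vector bundle over the sphere, with a conjugation covering the antipodal map. Suppose that $N$ has a Chern number at least $4$, and that it has either a term $\ol(1)$ or four terms $\ol(2)$.

Then, for any $k$, there is a complex manifold $Z$ with a conjugation, without fixed points, which preserves a sphere $t_0$ with normal bundle $N$, such that:

\quad{\rm (i)} the normal sequence splits to order $k$ at every member near $t_0$;

\quad{\rm (ii)} no neighbourhood of $t_0$ is the twistor space of a co-CR quaternionic structure on a neighbourhood of $t_0$ in $M$.
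\end{thm}
\begin{proof}
By \cite{Qui}, $N$ is a sum of conjugation invariant terms $\ol(a)$, with $a$ even, and $2\ol(a)$, with $a$ odd. The construction of Remark \ref{rem:sum} is compatible with conjugations. So we may assume $N=N_1\oplus N_2$, where $N_1$ is one such term with $a\geq4$, and $N_2$ is $2\ol(1)$ or $4\ol(2)$.

Use standard linear fibre coordinates $u=(u_i)$ on $N_1$ and $w=(w_i)$ on $N_2$, over $\z\neq\infty$. If $N_2=4\ol(2)$, choose them so that the conjugation exchanges the first two copies of $\ol(2)$ with the last two. In both cases, the first two components at $\z=0$, together with their conjugates, are four independent linear forms on $H^0(N_2)$. Likewise, they are a basis of the dual of $H^0(N_2^*(2))$.

Fix $m$ with $2m>k$. On a chart with coordinates $(x,u,v)$, where $|x|<1/2$, let
$$\sigma=\p_{u_1}+x^{-1}\bigl(v_1^mv_2^m\,\p_x+v_1^{2m}\,\p_{v_1}+v_2^{2m}\,\p_{v_2}\bigr).$$
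Remove from the total space of $N$ the fibres over $|\z|\leq1/4$ and $|\z|\geq4$. Glue in this chart near $\z=0$, by taking for $\z,w$ the first integrals of $\sigma$ which equal $x,v$ on $\{u_1=0\}$. Glue in the conjugate chart near $\z=\infty$. Near the zero section $t_0$ we obtain a manifold $Z$ with a conjugation, and the normal bundle of $t_0$ is $N$.

Let $g_i=v_i(0)$, for $i=1,2$, and let $g_i^\tau=\overline{g_i\circ\tau}$. These four functions are part of a coordinate system on $P$.

(i) Define a vector bundle $\K$ on $Z$ as follows. On the middle part, it is spanned by $d\z$ and the $dw_i$. On the first chart, it has as a frame the meromorphic forms $dx-\sigma(x)\,du_1$ and $dv_i-\sigma(v_i)\,du_1$. On the other chart, it has the conjugate frame. Then $(\K\otimes Tt_0)|_{t_0}=\ol\oplus N_2^*(2)$, whose first cohomology group is zero. So the spaces $H^0(t,\K\otimes Tt)$ form a vector bundle of rank five over $P$.

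Let $\theta$ be a section of this bundle, with components $\theta_x,\theta_i$ in the first frame. As a one-form, $\theta$ has no pole at $x=0$ exactly when
\begin{equation}\label{e:res}
\theta_x(0)\,g_1^mg_2^m+\theta_1(0)\,g_1^{2m}+\theta_2(0)\,g_2^{2m}=0.
\end{equation}
For any $t$ there are germs $k_1,k_2\in\ol_{P,t}$, with $|k_i(t)|\leq1$, such that
$$g_1^mg_2^m=k_1g_1^{2m}+k_2g_2^{2m}\quad\text{modulo }\m_t^{2m}.$$
Indeed, if $g_1(t)=g_2(t)=0$, take $k_1=k_2=0$. Otherwise, assuming by symmetry that $|g_1(t)|\geq|g_2(t)|$, take $k_1=(g_2/g_1)^m$ and $k_2=0$. Choose such germs for $g_1^\tau,g_2^\tau$ as well.

Impose on $\theta$ five linear conditions: $\theta_x(0)=1$, the two conditions $\theta_i(0)=-k_i\theta_x(0)$, and their two analogues in the conjugate chart. Over $t_0$, for any values of the four constants, these have a unique solution, and it restricts to the identity of $Tt_0$. The constants range over a compact set. So, for all $t$ near $t_0$, the conditions have a unique solution holomorphic near $t$, and its restriction to $Tt$ is close to the identity along $|\z|=1$.

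Modulo $\m_t^{2m}$, this solution has no poles. Its restriction to the tangent bundles of the members is therefore multiplication by a unit of $\ol_{P,t}/\m_t^{2m}$. Dividing by this unit, we get a retraction to order $2m-1\geq k$.

(ii) By Theorem \ref{thm:charact}, it is enough to show that there is no holomorphic family $\theta$ of retractions. On the middle part of $Z$, the directions of $N_1$ form a subbundle of $TZ$. Extend it to a vector bundle $\mathcal{A}$ on $Z$ by using the frame $\sigma$ (together with $\p_{u_2}$, if $a$ is odd) on the first chart, and the conjugate frame on the other. We get a meromorphic morphism $\mathcal{A}\to TZ$. For $t$ near $t_0$, we have $\mathcal{A}|_t\cong N_1$, as $N_1$ is rigid.

Along the members of the submanifold $\{g_1^\tau=g_2^\tau=0\}$, the only pole of this morphism is at $x=0$, and it is at most simple. Since $H^0(\ol(3-a))=0$, we get $\theta(\sigma)=0$ along these members. So \eqref{e:res} holds on this submanifold, where now $\theta_x,\theta_i$ are the coefficients of $dx,dv_i$ in $\theta$. As $\theta_x(0)=1$ at $t_0$, it follows that $g_1^mg_2^m\in(g_1^{2m},g_2^{2m})$. This is impossible, because $g_1,g_2$ are independent coordinates on the submanifold.
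\end{proof}

\begin{cor}\label{cor:sharp}
Consider complex manifolds $Z$ with a conjugation, without fixed points, which preserves a sphere $t_0$ with normal bundle $N$.

{\rm (i)} Condition {\rm (a)} locally characterises the twistor spaces of the co-CR quaternionic manifolds, among all such $Z$ of dimension $n$, if and only if $n\leq3$.

{\rm (ii)} Let $S$ be a set of positive integers. Condition {\rm (a)} locally characterises these twistor spaces, among all such $Z$ for which the Chern numbers of $N$ belong to $S$, if and only if $S\subseteq\{1,2,3\}$ or $S\subseteq\{3,4,5,\ldots\}$.
\end{cor}
\begin{proof}
The positive statements follow from Theorem \ref{thm:three}. For the negative ones, apply Theorem \ref{thm:real} to $2\ol(1)\oplus\ol(4)\oplus(n-4)\ol(2)$, and to $4\ol(c)\oplus2\ol(a)$, where $c,a\in S$, $c\leq2$ and $a\geq4$.
\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{thm:charact} applies to every normal bundle, and Theorem \ref{thm:class} is a complete classification. With a conjugation, we have not decided whether (a) alone suffices for the bundles $N$ covered by neither Theorem \ref{thm:three} nor Theorem \ref{thm:real}. These are the bundles of rank at least three, not satisfying (ii) of Theorem \ref{thm:class}, which have no term $\ol(1)$ and one, two or three terms $\ol(2)$.
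\end{rem}

\end{document}
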